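\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\d}{\,\mathrm{d}}
\providecommand{\norm}[1]{\left\lVert#1\right\rVert}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title[Recovery of a convex absorbing inclusion]{Uniqueness and Stability for the Inverse Problem of Recovering a Convex Absorbing Inclusion from One Measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of the set $D$ in the equation $-\Delta u+q\chi_Du=0$ from one pair of Cauchy data. We prove that the data of any nonzero nonnegative solution, on any open part of the boundary, determine $D$ among all convex sets. This holds in every dimension $n\geq2$ and for every known bounded positive coefficient $q$, with no condition on the size, the regularity or the corners of $D$. We also prove a logarithmic stability estimate in the Hausdorff distance, and extend the uniqueness to absorbing backgrounds, constant advection and monotone nonlinear reactions. The proofs use an adjoint solution with prescribed signs, which we obtain from a sign-reversing transmission problem by polarization. Examples show that logarithmic stability is unavoidable and that convex sets cannot be replaced by star-shaped ones.\\
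\textbf{Key words}: inverse inclusion problem, single measurement, contact identification, convex body, stability estimate, polarization.

\medskip
\noindent
{\bf Mathematics subject classification 2020:} 35R30, 35J25, 31B20.
\end{abstract}
\maketitle

\section{Introduction}
In many stationary diffusion processes, the diffusing quantity is removed inside a region that cannot be inspected directly. In a planar transistor, current leaves the semiconductor layer through a buried metal contact, at a rate proportional to the local voltage \cite{BF,FC}. In optical tomography, a lesion absorbs light at a different rate than the surrounding tissue \cite{Ar}. In both cases one wants to find the position and the shape of the absorbing region from the outside. A single experiment produces one function on the boundary, and the unknown interface depends on the same number of variables. It is thus natural to ask whether one experiment is enough.

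Let $\Omega\subset\R^n$, $n\geq2$, be a bounded domain with a connected $C^2$ boundary, and let $D$ be an open set with $\overline D\subset\Omega$. We consider the equation
\begin{equation}\label{eq1}
-\Delta u+\big(q\chi_D+q_0\chi_{\Omega\setminus D}\big)u=0\quad\mbox{in }\Omega,
\end{equation}
where the known real functions $q,q_0\in L^\infty(\Omega)$ are the absorption coefficients of the inclusion and of the background. The contact model is the case $q_0=0<q$. The inverse problem is to determine $D$ from the Cauchy data $(u,\partial_\nu u)$ of one solution on a nonempty open set $S\subset\partial\Omega$.

The analogous question for the source equation $\Delta u=\varrho\chi_D$, with a known density $\varrho$, is classical. Novikov \cite{No} proved uniqueness for convex and star-shaped bodies of constant density. For convex bodies the density may also be variable and positive; see \cite{Is90} and \cite[Section 4.1]{Is17} for this theory, and \cite{GS} for the case in which only one of two homogeneous bodies is convex. The standard proofs compare two bodies by means of harmonic test functions, and they rely on the cancellation of the two densities on $D_1\cap D_2$. In the contact model the densities are $qu_1$ and $qu_2$. Their difference on $D_1\cap D_2$ is unknown, has no sign, and need not be small.

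For the contact model, Fang and Cumberbatch \cite{FC} treated one-parameter families of contacts, and Hettlich and Rundell \cite{HR} studied the reconstruction from one Cauchy pair. Kang, Kwon and Yun \cite{KKY} proved global uniqueness for discs and balls. Kim and Yamamoto \cite{KY} allowed a variable $q$ and determined the convex hull of a polygon, and Kim \cite{K05} considered polyhedra. Kim also obtained global uniqueness theorems for a constant coefficient, within certain classes of subdomains in \cite{K02} and in the plane in \cite{K03}. Later single-measurement results for the support of a potential or of a semilinear term exploit corners \cite{DFLW,HSV} or points of high curvature \cite{BL}. The numerical identification of contacts is still being developed \cite{AHHR}. As far as we know, the counterpart of Novikov's theorem for arbitrary convex inclusions, in arbitrary dimension and with a general coefficient, has remained open, and so has the corresponding stability question.

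Here we settle both questions for nonnegative solutions, which are the solutions produced by nonnegative boundary inputs. The main step is the construction, for any two overlapping convex sets, of a solution of the adjoint equation in $D_1\cup D_2$ that is positive on $D_1\setminus\overline{D_2}$ and negative on $D_2\setminus\overline{D_1}$. We minimize an energy among functions that change sign across a part of $\partial(D_1\cap D_2)$, and we determine the sign of the minimizer by polarization \cite{BT,BS}. Sign-reversing transmission conditions are familiar from Schr\"odinger operators with half-integer magnetic flux \cite{HHOO}, and the way we confine a nodal set to a convex region is analogous to the convex hull property of sets of minimal capacity \cite{St}. We have not seen these ideas applied to inclusion problems.

Section \ref{sec:main} contains the statements and a discussion of their scope. In Section \ref{sec:prelim} we construct the adjoint solution and derive an integral inequality from it. The main theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:ex} gives examples on the role of the hypotheses.

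\section{Main results}\label{sec:main}
Let $\mathcal C$ be the class of open convex sets $D$ with $\overline D\subset\Omega$, the empty set included, and let $R=\operatorname{diam}\Omega$. For equation \eqref{eq1} we assume that there is a constant $\mu\geq0$ for which one of the following conditions holds:
\begin{align}
&q_0\leq\mu\leq q\ \mbox{ and }\ q_0<q\quad\mbox{a.e. in }\Omega,\label{Ha}\\
&q=\mu<q_0\quad\mbox{a.e. in }\Omega.\label{Hb}
\end{align}
Condition \eqref{Ha} with $\mu=0$ contains the contact model with any bounded measurable $q>0$. Together, the two conditions cover all pairs of constants $q\geq0$ and $q_0\neq q$. Solutions are understood in the weak sense. By interior regularity \cite{GT}, they belong to $W^{2,p}_{\rm loc}(\Omega)$ for all $p<\infty$, and hence to $C^{1,1/2}_{\rm loc}(\Omega)$.

\subsection{Unique recovery of the inclusion}
Our first result is the following.
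\begin{Thm}\label{t1}
Assume \eqref{Ha} or \eqref{Hb}. For $j=1,2$, let $D_j\in\mathcal C$ and let $u_j\in H^1(\Omega)$ solve \eqref{eq1} with $D=D_j$, where $u_j\geq0$ and $u_j\not\equiv0$. If
\begin{equation}\label{data}
u_1=u_2\quad\mbox{and}\quad\partial_\nu u_1=\partial_\nu u_2\quad\mbox{on }S,
\end{equation}
then $D_1=D_2$.
\end{Thm}

If $q_0\geq0$, the maximum principle shows that the sign condition holds for every nonzero Dirichlet input $f\geq0$. In the contact model with $D\neq\emptyset$, it also holds for every nonzero current $\partial_\nu u\geq0$. Thus one fixed input, for instance $f=1$, distinguishes all convex inclusions.

Unlike the results of \cite{DFLW,KKY,K05,KY}, Theorem \ref{t1} uses neither an explicit shape nor a singular point of $\partial D$. It applies to smooth bodies, to polytopes and to all convex sets in between, at any contrast and at any positive distance from $\partial\Omega$. The paper \cite{K03} is confined to $n=2$, $q_0=0$ and a constant $q$, and we claim no priority for the part of that special case which it covers.

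\subsection{Stable recovery of the inclusion}
For stability we fix $\delta>0$ and $M\geq1$ and impose, for $j=1,2$, the a priori conditions
\begin{align}
&|q|+|q_0|\leq M\quad\mbox{and}\quad|q-q_0|\geq M^{-1}\quad\mbox{a.e. in }\Omega,\label{ap1}\\
&\dist(D_j,\partial\Omega)\geq\delta\quad\mbox{and}\quad D_j\mbox{ contains a ball of radius }\delta,\label{ap2}\\
&M^{-1}\leq\norm{u_j}_{L^2(\Omega)}\leq\norm{u_j}_{H^1(\Omega)}\leq M.\label{ap3}
\end{align}
We write $d_{\mathcal H}$ for the Hausdorff distance, and set
$$\varepsilon=\norm{u_1-u_2}_{H^{1/2}(S)}+\norm{\partial_\nu u_1-\partial_\nu u_2}_{H^{-1/2}(S)}.$$

\begin{Thm}\label{t2}
Assume \eqref{Ha} or \eqref{Hb}. For $j=1,2$, let $D_j\in\mathcal C$, let $u_j\geq0$ solve \eqref{eq1} with $D=D_j$, and let \eqref{ap1}--\eqref{ap3} hold. Then there exist $C,\theta>0$, depending only on $\Omega$, $S$, $\delta$ and $M$, such that
\begin{equation}\label{stab}
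d_{\mathcal H}(D_1,D_2)\leq C\big(\ln(3+\varepsilon^{-1})\big)^{-\theta}.
\end{equation}
\end{Thm}

No bound on the curvature of $\partial D_j$ is needed, and the two sets are not assumed to be close or even to overlap. Example \ref{ex1} shows that no estimate of H\"older type is possible, and that \eqref{stab} fails in general for $\theta>2$. We do not determine the best exponent.

\subsection{Recovery with advection and nonlinear reaction}
The uniqueness argument depends on the monotonicity of the absorption rather than on its linearity. Consider
\begin{equation}\label{eq2}
-\Delta u+A\cdot\nabla u+bu+\chi_D\,g(x,u)=0\quad\mbox{in }\Omega,
\end{equation}
where $A\in\R^n$ and $b\geq-|A|^2/4$ are constants, and $g:\Omega\times\R\to\R$ is a Borel function that is bounded on bounded sets.

\begin{Thm}\label{t3}
Let $g$ be nondecreasing in its second variable. For $j=1,2$, let $D_j\in\mathcal C$ and let $u_j\in H^1(\Omega)\cap L^\infty(\Omega)$ solve \eqref{eq2} with $D=D_j$. Assume that $g(x,u_j(x))>0$ a.e. in $D_j$ for $j=1,2$, or that $g(x,u_j(x))<0$ a.e. in $D_j$ for $j=1,2$. Then \eqref{data} implies $D_1=D_2$.
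\end{Thm}

For positive solutions, this includes the power laws $u^p$, $p>0$, and the Michaelis--Menten law $u/(1+u)$. If $g$ does not depend on $u$, the theorem determines the convex support of a source of known positive density in a stationary advection-diffusion equation. For $A=0$ and $b=0$, this is the classical result of potential theory recalled in the introduction.

\section{Preliminary properties}\label{sec:prelim}
Given $D_1,D_2\in\mathcal C$, we write
$$K=D_1\cap D_2,\qquad G=D_1\cup D_2,\qquad\sigma=\chi_{D_1}-\chi_{D_2}.$$
Given $\mu\geq0$, let $\psi(t)=\sinh(\sqrt\mu\,t)/\sqrt\mu$ if $\mu>0$, and $\psi(t)=t$ if $\mu=0$. The function $\psi$ is odd and increasing, $\psi(t)\geq t$ for $t\geq0$, and
\begin{equation}\label{psi}
(\Delta-\mu)\psi(\ell)=0\quad\mbox{for every affine function }\ell\mbox{ with }|\nabla\ell|=1.
\end{equation}
We consider potentials satisfying
\begin{equation}\label{V}
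V\in L^\infty(\R^n),\qquad V\geq\mu\ \mbox{ in }K,\qquad V=\mu\ \mbox{ in }\R^n\setminus K.
\end{equation}
The following theorem provides the adjoint solution on which all the proofs rest.

\begin{Thm}\label{t4}
Let $K\neq\emptyset$ and let $V$ satisfy \eqref{V}. Then there exists $h\in H^1_{\rm loc}(G)$ such that $-\Delta h+Vh=0$ in $G$, $|h|\leq1$, and
\begin{equation}\label{sign}
\sigma(x)h(x)\geq\frac{\dist(x,K)}{\psi(R)},\qquad x\in G\setminus\overline K.
\end{equation}
\end{Thm}

We obtain $h$ from a transmission problem. Fix $x_0\in K$ and let $B=B(x_0,R)$, so that $\overline G\subset B$. Since $K$ is convex, both $K$ and $B\setminus\overline K$ are Lipschitz domains. We denote by $v^-$ and $v^+$ the traces of a function $v$ on $\partial K$ from the inside and from the outside. Let $\tau=-1$ on $\partial K\cap D_2$ and $\tau=1$ on the rest of $\partial K$.

\begin{definition}
A function $v:\R^n\to\R$ belongs to the class $\mathcal A$ if $v|_K\in H^1(K)$, $v|_{B\setminus\overline K}\in H^1(B\setminus\overline K)$, $v=1$ on $\partial B$ and outside $B$, and
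\begin{equation}\label{tr}
v^-=\tau v^+\quad\mbox{a.e. on }\partial K.
\end{equation}
The space $\mathcal A_0$ is defined in the same way, with the value $1$ replaced by $0$. For $v$ in either class we set
$$E(v)=\int_{B\setminus\partial K}\big(|\nabla v|^2+Vv^2\big)\d x.$$
\end{definition}

The class $\mathcal A$ is not empty, since it contains smooth functions that vanish near $\overline K$. On $\mathcal A_0$, the Poincar\'e inequality bounds the $H^1(B\setminus\overline K)$ norm by $CE^{1/2}$. The trace theorem and \eqref{tr} then bound $\norm{v^-}_{L^2(\partial K)}$, and hence the $H^1(K)$ norm. Thus $E^{1/2}$ is a Hilbert norm on $\mathcal A_0$. Consequently $E$ has a unique minimizer $v$ in $\mathcal A$, and
\begin{equation}\label{EL}
\int_{B\setminus\partial K}(\nabla v\cdot\nabla\varphi+Vv\varphi)\d x=0,\qquad\varphi\in\mathcal A_0.
\end{equation}
Because of the factor $\tau$, this problem does not preserve positivity, and $v$ may be negative in $K$. The next result shows that it cannot be negative anywhere else.

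\begin{prop}\label{p1}
The minimizer satisfies $|v|\leq1$ in $\R^n$ and $v\geq0$ in $\R^n\setminus\overline K$.
\end{prop}
\begin{proof}
The map $t\mapsto\max(-1,\min(t,1))$ is odd and $1$-Lipschitz. Composition with it preserves $\mathcal A$ and does not increase $E$. By the uniqueness of the minimizer, $|v|\leq1$.

Let $P$ be an open half-space with $\overline P\cap\overline K=\emptyset$, and let $x^*$ denote the mirror image of $x$ in $\partial P$. For $x\in P$, put $s=v(x)$ and $t=v(x^*)$, and define
\begin{equation}\label{pol}
\tilde v(x)=\frac{|s+t|+|s-t|}{2},\qquad\tilde v(x^*)=\frac{|s+t|-|s-t|}{2}.
\end{equation}
Then $\tilde v(x)=\max(|s|,|t|)$ and $|\tilde v(x^*)|=\min(|s|,|t|)$.

We first check that $\tilde v\in\mathcal A$. By \eqref{tr}, the function $|v|$ has no jump across $\partial K$, so it belongs to $H^1_{\rm loc}(\R^n)$. Hence $\tilde v$ is of class $H^1$ on bounded subsets of $P$. In the opposite half-space $P^*$ we have
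$$\tilde v(y)=m\big(v(y^*),v(y)\big),\qquad m(s,t)=\tfrac12\big(|s+t|-|s-t|\big).$$
The function $y\mapsto v(y^*)$ is of class $H^1$ on bounded subsets of $P^*$, because $P$ does not meet $\overline K$. The function $m$ is Lipschitz and odd in $t$. Therefore $\tilde v$ is of class $H^1$ on each side of $\partial K$ in $P^*$, and it satisfies \eqref{tr}. On $\partial P$ we have $s=t$, so both traces of $\tilde v$ equal $|s|$.

It remains to check the values outside $B$. If $x\in P\setminus B$, then $s=1\geq|t|$, and \eqref{pol} gives $\tilde v(x)=v(x)$ and $\tilde v(x^*)=v(x^*)$. If $x\in P\cap B$, then $x^*\in B$, since $x_0\notin P$ implies $|x^*-x_0|\leq|x-x_0|$. Thus $\tilde v$ differs from $v$ only on $P\cap B$ and its mirror image, and both sets lie in $B$. This proves $\tilde v\in\mathcal A$.

Next we compare the energies. The operation \eqref{pol} replaces the functions $s+t$ and $s-t$ of $x$ by their absolute values. By the parallelogram identity, for a.e. $x\in P$,
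$$\tilde v(x)^2+\tilde v(x^*)^2=s^2+t^2,\qquad|\nabla\tilde v(x)|^2+|\nabla\tilde v(x^*)|^2=|\nabla v(x)|^2+|\nabla v(x^*)|^2.$$
Since $V=\mu$ in $P$ and $V\geq\mu$ everywhere, it follows that
$$E(\tilde v)-E(v)=\int_{P\cap B}\big(V(x^*)-\mu\big)\big(\min(s^2,t^2)-t^2\big)\d x\leq0.$$
By uniqueness again, $v=\tilde v$, and so $v\geq0$ in $P$. As $K$ is convex, every point of $\R^n\setminus\overline K$ lies in such a half-space $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Define
$$h=v\ \mbox{ in }K,\qquad h=\sigma v\ \mbox{ in }G\setminus\overline K.$$
Then $|h|\leq1$ by Proposition \ref{p1}. We verify the other two properties in turn.

\noindent\textbf{Step 1.} We show that $h$ solves the equation. The sets $\partial K\cap D_1$ and $\partial K\cap D_2$ are disjoint, because $K$ is open. Hence $\tau=1$ on the first set and $\tau=-1$ on the second. By \eqref{tr}, the two traces of $h$ agree on both sets, so $h\in H^1_{\rm loc}(G)$.

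Every $\varphi\in C_0^\infty(D_1)$ belongs to $\mathcal A_0$, and \eqref{EL} shows that $-\Delta h+Vh=0$ in $D_1$. If $\varphi\in C_0^\infty(D_2)$, then the function equal to $\varphi$ in $K$ and to $-\varphi$ outside $K$ belongs to $\mathcal A_0$. Inserting it in \eqref{EL}, we obtain the same equation in $D_2$.

\noindent\textbf{Step 2.} We prove \eqref{sign}. Fix $x\in G\setminus\overline K$, let $y$ be the point of $\overline K$ nearest to $x$, and put $\ell(z)=(z-y)\cdot(x-y)/|x-y|$. Then $\ell\leq0$ on $\overline K$, $\ell(x)=\dist(x,K)$, and $\ell\leq\ell(x_0)+R\leq R$ in $B$. In the cap $B\cap\{\ell>0\}$, both $v$ and $\psi(\ell)/\psi(R)$ are annihilated by $\Delta-\mu$. On the flat part of its boundary, $v\geq0=\psi(\ell)$ by Proposition \ref{p1}. On the spherical part, $v=1\geq\psi(\ell)/\psi(R)$. The weak maximum principle gives
$$\sigma(x)h(x)=v(x)\geq\frac{\psi(\ell(x))}{\psi(R)}\geq\frac{\dist(x,K)}{\psi(R)}.\qedhere$$
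\end{proof}

We now turn Theorem \ref{t4} into an inequality. A cutoff allows us to do so without any information on $h$ near $\partial G$ beyond its boundedness.

\begin{prop}\label{p2}
Let $K\neq\emptyset$ and let $V$ satisfy \eqref{V}. Let $w\in H^2_{\rm loc}(\Omega)\cap C^1(\Omega)$ and $F=(\Delta-V)w$ satisfy
$$\norm{w}_{C^{1,1/2}(\overline G)}+\norm{F}_{L^\infty(G)}\leq M_1,\qquad\sigma F\geq0\ \mbox{ a.e. in }G\setminus K.$$
Put $\eta=\max_{\partial G}(|w|+|\nabla w|)$. Then
\begin{equation}\label{key}
\frac1{\psi(R)}\int_{G\setminus K}|F|\dist(x,K)\d x\leq\int_K|F|\d x+C\eta^{1/3},
\end{equation}
where $C$ depends only on $n$, $R$ and $M_1$.
\end{prop}
\begin{proof}
For $t\in(0,1]$, let $G_t=\{x\in G:\dist(x,\partial G)<2t\}$. A point of $G_t\cap D_j$ lies within distance $2t$ of $\partial D_j$. Since $D_j$ is convex, this gives $|G_t|\leq Ct$. Joining a point of $G_t$ to a nearest point of $\partial G$, we also find
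$$|\nabla w|\leq C(\eta+t^{1/2}),\qquad|w|\leq C(\eta+t^{3/2})\qquad\mbox{in }G_t.$$
Choose $\zeta\in C_0^\infty(G;[0,1])$ with $\zeta=1$ in $G\setminus G_t$, $|\nabla\zeta|\leq C/t$ and $|\Delta\zeta|\leq C/t^2$. With $h$ from Theorem \ref{t4}, we have $\int_Gh(\Delta-V)(\zeta w)\d x=0$. Therefore
$$\Big|\int_GhF\d x\Big|=\Big|\int_{G_t}h\big((1-\zeta)F-2\nabla\zeta\cdot\nabla w-w\Delta\zeta\big)\d x\Big|\leq C\big(\eta t^{-1}+t^{1/2}\big).$$
We take $t=\min(1,\eta^{2/3})$ if $\eta>0$, and let $t\to0$ if $\eta=0$. This bounds the left-hand side by $C\eta^{1/3}$. Finally, $hF=(\sigma h)|F|$ in $G\setminus K$ and $|hF|\leq|F|$ in $K$, so \eqref{key} follows from \eqref{sign}.
\end{proof}

The last result of this section describes the exterior of $G$, through which the data will be continued.

\begin{lem}\label{l1}
{\rm(i)} If $\dist(x,G)\geq t>0$, then some half-line starting at $x$ stays at distance at least $t$ from $G$. In particular, $\Omega\setminus\overline G$ is connected.

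{\rm(ii)} If $B(x_0,r)\subset K$, $y\in\partial G$ and $s>0$, then the ball $B(y+s(y-x_0),sr)$ does not meet $\overline G$.
\end{lem}
\begin{proof}
(i) The open $t$-neighborhood of $D_j$ is convex and does not contain $x$. It therefore lies in a half-space $\{z:(z-x)\cdot\nu_j<0\}$. Since $n\geq2$, there is a unit vector $e$ with $e\cdot\nu_1=0$ and $e\cdot\nu_2\geq0$, and we take the half-line in the direction $e$. Such half-lines join every point of $\Omega\setminus\overline G$ to a thin collar of $\partial\Omega$, which is connected.

(ii) Suppose that $z=y+s(y-x_0)+s\xi\in D_j$ with $|\xi|<r$. Then $y=(z+s(x_0-\xi))/(1+s)\in D_j$ by convexity, which is false. So the open ball misses $G$, and hence $\overline G$.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}
We begin with the equation for the difference $w=u_1-u_2$ of two solutions of \eqref{eq1}. Almost everywhere,
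\begin{equation}\label{diff}
(\Delta-\mu)w=\begin{cases}
(q-\mu)w&\mbox{in }K,\\
(q-\mu)u_1+(\mu-q_0)u_2&\mbox{in }D_1\setminus K,\\
-(q-\mu)u_2-(\mu-q_0)u_1&\mbox{in }D_2\setminus K,\\
(q_0-\mu)w&\mbox{in }\Omega\setminus G.
\end{cases}
\end{equation}
Let $\kappa=1$ under \eqref{Ha} and $\kappa=-1$ under \eqref{Hb}. In both cases $q\geq\mu$, and
\begin{equation}\label{low}
\kappa\sigma(\Delta-\mu)w\geq|q-q_0|\min(u_1,u_2)\quad\mbox{a.e. in }G\setminus K.
\end{equation}

\subsection{Proof of Theorems \ref{t1} and \ref{t3}}
Both theorems are consequences of one linear statement.

\begin{lem}\label{l2}
Let $D_1,D_2\in\mathcal C$ and $\mu\geq0$. Let $w\in H^1(\Omega)$ satisfy $\Delta w\in L^\infty(\Omega)$ and vanish in $\Omega\setminus\overline G$. Assume that
$$\sigma(\Delta-\mu)w>0\ \mbox{ a.e. in }G\setminus K,\qquad(\Delta-\mu)w=Ww\ \mbox{ a.e. in }K,$$
where $W:K\to[0,\infty)$ is measurable. Then $D_1=D_2$.
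\end{lem}
\begin{proof}
The function $w$ has compact support and belongs to $H^2(\Omega)\cap C^{1,1/2}(\overline\Omega)$.

Suppose first that $K=\emptyset$. There is an affine function $\ell$ with $|\nabla\ell|=1$ that is positive on $D_1$ and negative on $D_2$. By \eqref{psi}, we have $\int_G\psi(\ell)(\Delta-\mu)w\d x=0$. The integrand is positive a.e. in $G$, so $D_1=D_2=\emptyset$.

Now let $K\neq\emptyset$. By Lemma \ref{l1}(ii), every point of $\partial G$ is a limit of points of $\Omega\setminus\overline G$. Hence $w$ and $\nabla w$ vanish on $\partial G$. We apply Proposition \ref{p2} with $\eta=0$ and $V=\mu+\min(W,N)\chi_K$, where $N>0$. This gives
$$\frac1{\psi(R)}\int_{G\setminus K}|(\Delta-\mu)w|\dist(x,K)\d x\leq\int_{K\cap\{W>N\}}|Ww|\d x.$$
Since $Ww$ is bounded, the right-hand side tends to zero as $N\to\infty$. Thus the open set $G\setminus\overline K$ has measure zero, and it is empty. Each $D_j$ then lies in the interior of $\overline K$, which equals $K$ by convexity.
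\end{proof}

\noindent\textbf{Proof of Theorem \ref{t1}.} By the Harnack inequality, $u_1$ and $u_2$ are positive in $\Omega$. The difference $w$ solves $-\Delta w+q_0w=0$ in the connected set $\Omega\setminus\overline G$ and has zero Cauchy data on $S$. By unique continuation, it vanishes in that set. In view of \eqref{diff} and \eqref{low}, Lemma \ref{l2} applies to $\kappa w$ with $W=q-\mu$.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{t3}.} Let $\mu=b+|A|^2/4\geq0$ and $w=e^{-A\cdot x/2}(u_1-u_2)$. Then
$$(\Delta-\mu)w=e^{-A\cdot x/2}\big(\chi_{D_1}g(x,u_1)-\chi_{D_2}g(x,u_2)\big)\quad\mbox{in }\Omega.$$
As before, $w=0$ in $\Omega\setminus\overline G$. In $K$ the right-hand side equals $Ww$, where
$$W=\frac{g(x,u_1)-g(x,u_2)}{u_1-u_2}\ \mbox{ if }u_1\neq u_2,\qquad W=0\ \mbox{ if }u_1=u_2.$$
The monotonicity of $g$ gives $W\geq0$. By the sign assumption on $g(x,u_j)$, Lemma \ref{l2} applies to $w$ or to $-w$.\qed

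\subsection{Proof of Theorem \ref{t2}}
Unless stated otherwise, the constants depend only on $\Omega$, $S$, $\delta$ and $M$; note that $\mu\leq M$. Let $\Omega_t=\{x\in\Omega:\dist(x,\partial\Omega)\geq t\}$. After decreasing $\delta$, we may assume that $\Omega\setminus\Omega_\delta$ is a tubular collar of $\partial\Omega$. By Theorem \ref{t1} and the bound $d_{\mathcal H}(D_1,D_2)\leq R$, it suffices to treat small $\varepsilon>0$. The proof has five steps.

\medskip
\noindent\textbf{Step 1.} We record uniform bounds. Interior regularity and \eqref{ap3} give
\begin{equation}\label{reg}
\norm{u_j}_{C^{1,1/2}(\Omega_t)}\leq C_t,\qquad t>0.
\end{equation}
By the Sobolev embedding, $u_j$ is bounded in $L^p(\Omega)$ for some $p>2$. Hence $\norm{u_j}_{L^2(\Omega_t)}\geq1/(2M)$ for a fixed small $t\leq\delta$. The Harnack inequality on the compact set $\Omega_t$ yields $u_j\geq c>0$ in $G$. By \eqref{low} and \eqref{ap1},
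\begin{equation}\label{low2}
\kappa\sigma(\Delta-\mu)w\geq c\quad\mbox{a.e. in }G\setminus K.
\end{equation}

\noindent\textbf{Step 2.} We show that, for every $t\in(0,\delta/4]$, there are $C_t,\gamma_t>0$ such that
\begin{equation}\label{far}
|w(x)|+|\nabla w(x)|\leq C_t\varepsilon^{\gamma_t}\qquad\mbox{if }x\in\Omega_t\mbox{ and }\dist(x,G)\geq t.
\end{equation}
We use two standard facts on solutions of $-\Delta w+q_0w=0$ with $|q_0|\leq M$; see \cite[Theorems 1.7 and 1.10]{ARRV}. First, a solution in the collar, with $H^1$ norm at most $2M$ and Cauchy data of size $\varepsilon$ on $S$, is bounded by $C\varepsilon^{\gamma_0}$, $\gamma_0>0$, on any fixed ball compactly contained in the collar. Second, there are $r_*>0$ and $\gamma\in(0,1)$ such that every solution in $B(x,3r)$ with $r\leq r_*$ satisfies
\begin{equation}\label{three}
\sup_{B(x,2r)}|w|\leq C\Big(\sup_{B(x,r)}|w|\Big)^{\gamma}\Big(\sup_{B(x,3r)}|w|\Big)^{1-\gamma}.
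\end{equation}
The versions with suprema follow from the $L^2$ versions by local boundedness.

Let $x$ be as in \eqref{far}. By Lemma \ref{l1}(i), a segment at distance at least $t$ from $G\cup\partial\Omega$ joins $x$ to the connected set $\{t\leq\dist(\cdot,\partial\Omega)\leq\delta/2\}$. This set does not depend on $G$ and has distance at least $\delta/2$ from it. Thus $x$ is linked to a fixed ball in the collar by a chain of balls in $\Omega\setminus\overline G$, whose number and radii are controlled in terms of $t$. Iterating \eqref{three}, and using \eqref{reg} and the interior gradient estimate, we obtain \eqref{far}.

\medskip
\noindent\textbf{Step 3.} We show that, for small $\varepsilon$, the set $K$ contains a ball of a fixed radius $r>0$. Let $r\in(0,\delta)$ be such that $\rho=Rr/\delta\leq\delta/2$, and suppose that $K$ contains no ball of radius $r$. Choose $B(z_j,\delta)\subset D_j$ and put
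$$D_j'=z_j+(1-r/\delta)(D_j-z_j).$$
Each point of $D_j'$ is the center of a ball of radius $r$ contained in $D_j$. Hence $D_1'\cap D_2'=\emptyset$, and there is an affine function $\ell$ with $|\nabla\ell|=1$, $\ell\geq0$ on $D_1'$ and $\ell\leq0$ on $D_2'$. It follows that $\ell\geq-\rho$ on $D_1$, $\ell\leq\rho$ on $D_2$, and $|\ell|\leq R$ on $\Omega$.

The set $G\cap\{|\ell|>\rho\}$ is therefore disjoint from $K$, and on it $\sigma$ is the sign of $\ell$. Since $\ell(z_1)\geq0$, it contains the set $B(z_1,\delta)\cap\{\ell>\delta/2\}$, whose measure is at least $c\delta^n$. Using \eqref{low2} there, and \eqref{reg} on the rest of $G$, we get
$$\kappa\int_G\psi(\ell)(\Delta-\mu)w\d x\geq2c_1-C\psi(\rho),$$
with $c_1>0$ and $C$ independent of $r$. We fix $r\leq r_*$ so small that the right-hand side is at least $c_1$.

Now take $\varphi\in C_0^\infty(\Omega)$ supported in $\Omega_{\delta/4}$ and equal to $1$ in $\Omega_{\delta/2}$. By \eqref{psi}, we have $\int_\Omega\psi(\ell)(\Delta-\mu)(\varphi w)\d x=0$. The set $\{0<\dist(\cdot,G)<t\}$ has measure at most $Ct$, by convexity. Thus the last line of \eqref{diff}, together with \eqref{reg} and \eqref{far}, gives
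$$c_1\leq C\int_{\Omega_{\delta/4}\setminus G}(|w|+|\nabla w|)\d x\leq Ct+CC_t\varepsilon^{\gamma_t},\qquad0<t\leq\delta/4.$$
This fails if we choose first $t$ and then $\varepsilon$ small. So $B(x_0,r)\subset K$ for some $x_0$.

\medskip
\noindent\textbf{Step 4.} We estimate $\eta=\max_{\partial G}(|w|+|\nabla w|)$. Fix $y\in\partial G$ and put
$$\lambda=1-\frac r{3R},\qquad s_k=\frac{\delta\lambda^k}{4R},\qquad y_k=y+s_k(y-x_0),\qquad r_k=\frac{s_kr}3,\qquad k\geq0.$$
By Lemma \ref{l1}(ii), we have $B(y_k,3r_k)\subset\Omega_{\delta/2}\setminus\overline G$. Moreover $|y_{k+1}-y_k|\leq r_k$, so that $B(y_{k+1},r_{k+1})\subset B(y_k,2r_k)$. Let $a_k$ be the supremum of $|w|$ on $B(y_k,r_k)$. Then $a_0\leq C\varepsilon^{\beta}$ for some $\beta>0$ by \eqref{far}, and $a_{k+1}\leq Ca_k^\gamma$ by \eqref{three}. Hence $a_k\leq C\varepsilon^{\beta\gamma^k}$, with $C$ independent of $k$. The gradient estimate at $y_k$ and \eqref{reg} now give
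$$|w(y)|+|\nabla w(y)|\leq C\big(\lambda^{-k}\varepsilon^{\beta\gamma^k}+\lambda^{k/2}\big).$$
Take the largest $k$ with $\gamma^k\geq|\ln\varepsilon|^{-1/2}$. Then $\lambda^k$ is comparable to a negative power of $|\ln\varepsilon|$, while $\varepsilon^{\beta\gamma^k}\leq\exp(-\beta|\ln\varepsilon|^{1/2})$. Consequently, for some $\theta_1>0$,
\begin{equation}\label{eta}
\eta\leq C|\ln\varepsilon|^{-\theta_1}.
\end{equation}

\noindent\textbf{Step 5.} We apply Proposition \ref{p2} to $\kappa w$, with $V=q$ in $K$ and $V=\mu$ elsewhere. By \eqref{diff}, the function $F$ vanishes in $K$. Hence \eqref{low2} yields
\begin{equation}\label{last}
\int_G\dist(x,K)\d x\leq C\eta^{1/3}.
\end{equation}
Let $d$ be the maximum of $\dist(\cdot,K)$ on $\overline G$, attained at $y\in\overline{D_j}$, say. Then $d_{\mathcal H}(D_1,D_2)\leq d\leq R$, and we may assume $d>0$. With $s=d/(2R)$, the ball $(1-s)y+sB(x_0,r)$ lies in $D_j$, and all its points are within distance $d/2$ of $y$. The left-hand side of \eqref{last} is therefore at least $cd^{\,n+1}$. Combining this with \eqref{eta}, we obtain \eqref{stab} with $\theta=\theta_1/(3n+3)$.\qed

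\section{Examples and discussions}\label{sec:ex}
We give three examples in the plane. The first concerns the modulus of continuity in Theorem \ref{t2}. It uses rapidly oscillating perturbations, as is usual in instability results \cite{DR,Ma}.

\begin{example}\label{ex1}
Let $\Omega=B(0,4)$, $S=\partial\Omega$, $q=1$, $q_0=0$, and $u_j=1$ on $\partial\Omega$. For $N\geq2$ and $a=1/(4N^2)$, let $D_1=\{r<\rho(\vartheta)\}$ in polar coordinates, where $\rho=1+a\cos N\vartheta$. This set is convex, because $\rho^2+2\rho'^2-\rho\rho''\geq\rho(\rho-1/4)>0$. The total flux $\int_{\partial\Omega}\partial_\nu u$ is monotone in $D$ by the maximum principle, and it depends continuously on the radius when $D$ is a disc. Hence some disc $D_2=B(0,\rho_0)$ with $|\rho_0-1|\leq a$ has the same total flux as $D_1$. We have $d_{\mathcal H}(D_1,D_2)\geq a$, and \eqref{ap1}--\eqref{ap3} hold uniformly in $N$.

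The difference $w=u_1-u_2$ is harmonic for $2\leq r<4$ and invariant under the rotation by $2\pi/N$. It vanishes on $\partial\Omega$ and has zero total flux. Therefore
$$w=\sum_{k\in N\mathbb Z\setminus\{0\}}c_k\big((4/r)^{|k|}-(r/4)^{|k|}\big)e^{ik\vartheta},\qquad2\leq r\leq4.$$
Since $|w|\leq1$ at $r=2$, we get $|c_k|\leq2^{1-|k|}$, and so $\varepsilon\leq C2^{-N/2}$. Thus $\varepsilon\to0$ as $N\to\infty$, while $d_{\mathcal H}(D_1,D_2)\geq c(\ln(3+\varepsilon^{-1}))^{-2}$.
\end{example}

Novikov's theorem holds for star-shaped bodies of constant density, but variable densities are known to cause non-uniqueness in potential theory \cite{Is90}. The second example shows that Theorem \ref{t1} does not extend to star-shaped sets.

\begin{example}\label{ex2}
Let $0\in\Omega$, $q_0=0$, and let $f\in H^{1/2}(\partial\Omega)$ be nonnegative and nonzero. We construct a bounded $q>0$ and two different sets, both star-shaped with respect to $0$, that give the same Cauchy data on $\partial\Omega$ for the input $f$.

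Let $s(\xi)=-1$ for $|\xi|<1$ and $s(\xi)=1$ for $1<|\xi|<5$. Let $X$ be the space of functions in $W^{2,\infty}(\R)$ that vanish for $|\xi|\geq5$. For every $t\geq0$, the function $s(\xi)\cos(\sqrt t\,\xi)$ takes both signs on $(-5,5)$. Indeed, it is negative near $0$, and if it were nonpositive everywhere, then $\sqrt t=\pi/2$; but for this value it is positive on $(3,5)$. So there is a bounded even function $m\geq1$ with $\int_{-5}^5sm\cos(\sqrt t\,\xi)\d\xi=0$. By parity, $sm$ is orthogonal to all solutions of $Y''+tY=0$. Hence the equation $Y''+tY=sm$ on $(-5,5)$ has a solution in $X$.

Next let $p(\xi)=(\xi^2-1)^2(\xi^2-25)^2$. Then $sp$, extended by zero, belongs to $X$, and $p''+\Lambda p\geq1$ on $[-5,5]$ for some $\Lambda>0$. A partition of unity in $t$ now gives a smooth family $Y_t\in X$, $0\leq t\leq4\Lambda$, such that
$$s(Y_t''+tY_t)\geq\tfrac12\ \mbox{ a.e. in }(-5,5),\qquad Y_t=sp\ \mbox{ for }t\mbox{ near }4\Lambda.$$
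Choose a smooth, odd, nondecreasing function $k$ with $k(1)=2\sqrt\Lambda$. For $|y|\leq L$, set
$$Z(\xi,y)=\phi(y)\,Y_{k(y/L)^2}(\xi),\qquad\phi(y)=\exp\Big(-\int_0^yk(y'/L)\d y'\Big).$$
Then $s\Delta Z\geq\phi\,(\frac12-C/L)>0$ for $|\xi|<5$, if $L$ is large. For $L\leq|y|<L'=L+\Lambda^{-1/2}$, set $Z=\phi Y_{4\Lambda}$ with $\phi(y)=\phi(L)(1-\sqrt\Lambda(|y|-L))^2$. There $\phi''\geq\Lambda\phi$, so $s\Delta Z=\phi''p+\phi p''\geq\phi>0$ for $|\xi|<5$. Extended by zero, $Z$ belongs to $W^{2,\infty}(\R^2)$.

We transplant $Z$ by the conformal map $x=c\,e^{(y+i\xi)/2}$, which is injective for $|\xi|\leq5$, and keep the name $Z$. We take $c>0$ so small that $\overline{B(0,ce^{L'/2})}\subset\Omega$, and put $K=B(0,ce^{-L'/2})$. Let $D_1$ and $D_2$ be the open sets obtained by attaching to $K$ the annular sectors corresponding to $\{s=1,\ |y|<L'\}$ and to $\{s=-1,\ |y|<L'\}$, respectively. For $a>0$, let $u_2$ solve
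$$\Delta u_2=\chi_Ku_2+a\chi_{D_2\setminus K}|\Delta Z|\ \mbox{ in }\Omega,\qquad u_2=f\ \mbox{ on }\partial\Omega,$$
and let $u_1=u_2+aZ$. Then $u_1$ solves the same problem with $D_1$ in place of $D_2$, and $u_1=u_2$ near $\partial\Omega$. For small $a$, both functions are positive on $\overline{D_1\cup D_2}$, and hence in $\Omega$. They solve \eqref{eq1} with the common coefficient $q$ defined by $q=a|\Delta Z|/u_j$ in $D_j\setminus K$, $j=1,2$, and $q=1$ elsewhere.
\end{example}

The last example is a familiar radial non-scattering configuration. It shows that the sign condition cannot simply be deleted from Theorem \ref{t1}.

\begin{example}\label{ex3}
Let $q=0$ and $q_0=-1$, so that \eqref{Ha} holds with $\mu=0$. Let $r_1<r_2$ be the first two positive zeros of $J_0'$, where $J_0$ is the Bessel function, and let $\overline{B(0,r_2)}\subset\Omega$. The functions $u_j(x)=J_0(\max(|x|,r_j))$ solve \eqref{eq1} with $D_j=B(0,r_j)$, and they coincide near $\partial\Omega$.
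\end{example}

\section{Conclusion}
One nonnegative solution determines a convex absorbing inclusion in any dimension, and the dependence on the data is logarithmic. Convexity enters through the fact that each point outside $D_1\cap D_2$ can be separated from this set by a hyperplane, across which the adjoint solution can be polarized. We have not determined the optimal exponent in \eqref{stab}. The method also leaves open the case of sign-changing inputs in the contact model, the case $q<0$, and the recovery of several convex inclusions.

\end{document}
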